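\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\vv}{\bm v}\newcommand{\bb}{\bm b}\newcommand{\FF}{\bm F}
\newcommand{\ff}{\bm f}\newcommand{\jj}{\bm j}\newcommand{\bg}{\bm g}
\newcommand{\zz}{\bm z}\newcommand{\UU}{\bm U}\newcommand{\bz}{\bm\zeta}
\newcommand{\HH}{\bm H}\newcommand{\VV}{\bm V}\newcommand{\PP}{\bm P}
\newcommand{\vp}{\varphi}\newcommand{\ul}{\mathrm{uloc}}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
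\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title[Two-phase flows with chemotaxis]{Incompressible Two-Phase Flows with Chemotaxis and Mass Transport: Global Solutions by a Decoupled Time Discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giorgini, He and Wu on global finite energy and weak solutions of a two-dimensional Navier--Stokes/Cahn--Hilliard system with unmatched densities and a soluble chemical species. Each time step of our approximation consists of one convex minimization and two linear problems. No coefficient is regularized, no fixed point theorem is used, and there is a single passage to the limit. A uniqueness lemma for a linear equation then shows that every finite energy solution is a weak solution for positive times. We also derive their results on strong solutions, with a necessary correction to one regularity assertion.
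\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain of class $C^4$. This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t(\rho(\vp)\vv)+\dv(\vv\otimes\FF)-\dv(2\nu(\vp)D\vv)+\nabla P=(\mu-\beta'(\vp)\sigma)\nabla\vp,\qquad \dv\vv=0,\\
\partial_t\vp+\vv\cdot\nabla\vp=\dv(m(\vp)\nabla\mu),\qquad
\mu=-\Delta\vp+\Psi'(\vp)+\beta'(\vp)\sigma,\\
\partial_t\sigma+\dv(\sigma\bb)=\Delta\sigma
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, where
\[
\FF=\rho(\vp)\vv-\rho'm(\vp)\nabla\mu,\qquad \bb=\vv-\nabla\beta(\vp).
\]
The boundary and initial conditions are
\begin{equation}\label{bic}
\vv=\bm0,\quad\partial_{\bm n}\vp=\partial_{\bm n}\mu=\partial_{\bm n}\sigma=0\ \text{ on }\partial\Omega,\qquad
(\vv,\vp,\sigma)|_{t=0}=(\vv_0,\vp_0,\sigma_0).
\end{equation}
The model is due to Abels, Garcke and Gr\"un \cite{AGG}. As in \cite{GHW}, the interface parameter is set to one.

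\subsection{Description of the model}
The unknowns are the velocity $\vv$, the pressure $P$, the phase field $\vp\in[-1,1]$, its chemical potential $\mu$, and the concentration $\sigma\ge0$ of a solute. We write $D\vv$ for the symmetric gradient. The density $\rho$ is affine, with constant slope $\rho'$ and minimum $\rho_*>0$ on $[-1,1]$. Hence $\partial_t\rho(\vp)+\dv\FF=0$. Smooth solutions conserve the integrals of $\vp$ and $\sigma$ and satisfy $\ddt\cE+\cD=0$, where
\begin{align*}
\cE(\vv,\vp,\sigma)&=\int_\Omega\Big(\tfrac12\rho(\vp)|\vv|^2+\tfrac12|\nabla\vp|^2+\Psi(\vp)+\sigma(\ln\sigma-1)+\beta(\vp)\sigma\Big),\\
\cD&=\int_\Omega\Big(2\nu(\vp)|D\vv|^2+m(\vp)|\nabla\mu|^2+|\bg|^2\Big),\qquad \bg=2\nabla\sqrt\sigma+\sqrt\sigma\,\nabla\beta(\vp).
\end{align*}

\subsection{Related literature}
For $\sigma=0$, weak solutions were constructed by Abels, Depner and Garcke \cite{ADG}, using a coupled implicit time discretization and the Leray--Schauder principle. Their regularity is studied in \cite{AGGi}, and the Cahn--Hilliard equation with variable mobility is studied in \cite{CGGG}. The Cahn--Hilliard/Keller--Segel system without flow is treated in \cite{RSS} with logistic damping. Without damping it is treated in \cite{LRS}, in a weaker solution class that also covers three dimensions.

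For the full problem, the only existence proof known to us is that of Giorgini, He and Wu \cite{GHW}. Following \cite{Fri}, they regularize $\Psi$, extend $\rho$ nonlinearly, and add correction terms and a $p$-Laplacian to the momentum equation. A semi-Galerkin scheme is solved by Schauder's theorem, and two limits are taken in turn. Their estimates use a logarithmic Gagliardo--Nirenberg inequality and the Trudinger--Moser inequality, and their limits use Minty's trick and Dubinskii's theorem.

\subsection{Summary of results and proof strategies}
Our main purpose is to prove the existence theorem \cite[Theorem 2.1]{GHW} without any of these devices. This occupies Sections \ref{s3} and \ref{s4} and rests on three observations.

(1) In the variable $u=e^{\beta(\vp)}\sigma$ we have
\begin{equation}\label{slot}
\nabla\sigma+\sigma\nabla\beta(\vp)=e^{-\beta(\vp)}\nabla u=\sqrt\sigma\,\bg,\qquad \bg=2e^{-\beta(\vp)/2}\nabla\sqrt u .
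\end{equation}
The weight is bounded above and below. So the implicit step for $\sigma$ is a Lax--Milgram problem, and $\cD$ controls $\|\sigma\|_{L^2}^2$ directly, by Ladyzhenskaya's inequality.

(2) Modulo gradients, the force on the fluid is a vector field whose $L^1$ norm is at most $C\sqrt\cD$. If the velocity is finite dimensional and the time step is small, we can therefore transport with the \emph{old} velocity and lose only a vanishing fraction of the dissipation. This decouples the three equations.

(3) The drift $\bb$ lies in $L^4$ in space and time, and for such drifts the linear equation for $\sigma$ has at most one square integrable solution. Weak solutions thus need no separate construction. It also follows that \emph{every} finite energy solution is a weak solution for $t>0$, a point left open in \cite{GHW}.

Several ingredients are borrowed. The unknown $u$ is the Slotboom variable of semiconductor theory \cite{Slo}. Keeping the singular potential and a discrete mass balance, and obtaining compactness of the velocity from the momentum, are ideas of \cite{ADG}. Convex splitting goes back to \cite{ESt}, and decoupled numerical schemes for $\sigma=0$ appear in \cite{GT,GGM}.

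Sections \ref{s5}--\ref{s7} prove the two further theorems of \cite{GHW}, on strong solutions; the existence theorem does not depend on them. There we keep the bootstrap order $\sigma,\vp,\vv$ of \cite{GHW} and use a discrete form of the higher-order estimate of \cite{AGGi,CGGG}. The weighted dual norm in Section \ref{s52} comes from \cite{BB,CGGG,ES}. For the velocity we argue by duality. This avoids the derivatives $m''$ and $\Psi'''$, which occur in the proofs of \cite{GHW} but are not provided by their hypotheses.

\section{Main Results}

\subsection{Preliminaries}
The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, the $L^q$ norm is $\|\cdot\|_q$, and $\overline f$ is the mean of $f$. Let $H^2_N=\{f\in H^2:\partial_{\bm n}f=0\}$. Let $\mathcal V$ be the space of smooth, compactly supported, solenoidal fields, and let $\HH$ and $\VV$ be its closures in $L^2$ and $H^1$. We put $D(\bm S)=\VV\cap H^2$ and denote the Leray projection by $\PP$. Our convention is $(\vv\otimes\FF,\nabla\bz)=(\vv,(\FF\cdot\nabla)\bz)$.

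We abbreviate $L^p(I;X)$ to $L^pX$ when the time interval $I$ is clear, and similarly $H^1X$. The subscript ``uloc'' means a uniform bound over all unit intervals, and $BC_w$ means bounded and weakly continuous. We use Korn's inequality and the standard inequalities
\begin{equation}\label{GN}
\|f\|_4^2\le C\|f\|\|f\|_{H^1},\qquad \|\nabla f\|_{2q}^2\le C_q\|f\|_\infty\|f\|_{W^{2,q}},\qquad \|f\|_q\le C\sqrt q\,\|f\|_{H^1},
\end{equation}
for $2\le q<\infty$. The last one is needed only for strong solutions.

Let $M$ lie between two positive constants, and let $f\in(H^1)'$ have zero mean. Then $\chi=\cG_Mf$ denotes the mean-free solution of $(M\nabla\chi,\nabla\xi)=\langle f,\xi\rangle$ for all $\xi\in H^1$. Set $\cN=\cG_1$ and $\|f\|_{-1}=\|\nabla\cN f\|$, so that $\|f\|^2\le\|f\|_{-1}\|\nabla f\|$. If $M$ is Lipschitz and $f\in L^2$, then $\chi\in H^2_N$, and $-M\Delta\chi=f+\nabla M\cdot\nabla\chi$ together with \eqref{GN} gives
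\begin{equation}\label{ellM}
\|\chi\|_{H^2}\le C\big(\|f\|+\|\nabla M\|_4^2\|\nabla\chi\|\big).
\end{equation}

The following hypotheses are in force throughout. They are implied by (H1)--(H4) of \cite{GHW}.
\begin{itemize}
\item[(H1)] $\Psi(r)=\Psi_0(r)-\frac{\theta_0}2r^2$, where $\theta_0\in\mathbb R$, $\Psi_0\in C([-1,1])\cap C^2(-1,1)$, $\Psi_0''\ge\theta>0$, $\Psi_0(0)=\Psi_0'(0)=0$, and $\Psi_0'(r)\to\pm\infty$ as $r\to\pm1$.
\item[(H2)] $\nu,m\in C^1([-1,1])$ are positive, and $\beta\in C^2([-1,1])$. We put $m_*=\min m$.
\end{itemize}

We recall the classical theory of the Neumann problem with a monotone nonlinearity; see \cite{Bre} and \cite[Section 7]{GGW}. For $\ell\in L^2$, the functional
\[
\cI_\ell(\vp)=\int_\Omega\big(\tfrac12|\nabla\vp|^2+\Psi_0(\vp)-\ell\vp\big)\quad\text{on}\quad\cK=\{\vp\in H^1:|\vp|\le1\}
\]
has a unique minimizer. It is the unique solution of
\begin{equation}\label{neu}
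-\Delta\vp+\Psi_0'(\vp)=\ell,\qquad\vp\in H^2_N,\quad|\vp|<1\text{ a.e.}
\end{equation}
Testing with truncations of $|\Psi_0'(\vp)|^{q-2}\Psi_0'(\vp)$ and using elliptic regularity gives, for $2\le q<\infty$,
\begin{equation}\label{neuq}
(\Psi_0'(\vp),-\Delta\vp)\ge0,\qquad\|\Psi_0'(\vp)\|_q\le\|\ell\|_q,\qquad\|\vp\|_{W^{2,q}}\le C_q(1+\|\ell\|_q).
\end{equation}

\begin{lemma}\label{L1}
Let $\vp$ solve \eqref{neu} with $\ell=\mu-G$, where $\mu\in H^1$ and $G\in L^q$, $2\le q<\infty$. With constants depending on $1-|\overline\vp|$,
\begin{align}
\|\mu\|_{H^1}+\|\vp\|_{W^{2,q}}+\|\Psi_0'(\vp)\|_q&\le C_q(1+\|\nabla\mu\|+\|G\|_q),\label{e1}\\
\|\vp\|_{H^2}^2&\le C(1+\|\nabla\mu\|\|\nabla\vp\|+\|G\|^2).\label{e2}
\end{align}
\end{lemma}
\begin{proof}
Since $\cI_\ell(\vp)\le\cI_\ell(\pm1)$, we have $(\ell,\pm1-\vp)\le C$. Hence $(1-|\overline\vp|)|\overline\ell|\le C(1+\|\ell-\overline\ell\|_1)$. Poincar\'e's inequality and \eqref{neuq} now give \eqref{e1}. Testing \eqref{neu} with $-\Delta\vp$ gives \eqref{e2}.
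\end{proof}

\begin{lemma}\label{L2}
Let $M$ be as above, and let $c,f,\psi\in L^2$ with $c\ge0$ and $|\overline\psi|<1$. There are $\vp\in H^2_N$, with $|\vp|<1$ a.e., and $\mu\in H^1$ such that
\[
(\vp-\psi,\xi)+(M\nabla\mu,\nabla\xi)=0\quad\forall\xi\in H^1,\qquad\mu=-\Delta\vp+\Psi_0'(\vp)+c\vp+f.
\]
\end{lemma}
\begin{proof}
Let $\vp$ minimize the convex functional
\[
\cI_{-f}(\vp)+\tfrac12(c,\vp^2)+\tfrac12\big(\vp-\psi,\cG_M(\vp-\psi)\big)
\]
over $\{\vp\in\cK:\overline\vp=\overline\psi\}$. Linearizing the last two terms, we see that $\vp$ also minimizes $\cI_\ell$ over this set, with the fixed function $\ell=-f-c\vp-\cG_M(\vp-\psi)\in L^2$. The function $s\mapsto\min\{\cI_\ell(\phi):\phi\in\cK,\ \int\phi=s\}$ is finite and convex on $[-|\Omega|,|\Omega|]$. It therefore has a subgradient $\lambda$ at the interior point $\int\psi$. Thus $\vp$ minimizes $\cI_{\ell+\lambda}$ over all of $\cK$. Apply \eqref{neu} and put $\mu=\lambda-\cG_M(\vp-\psi)$.
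\end{proof}

\subsection{Statement of results}
The initial data are always assumed to satisfy
\begin{equation}\label{data}
\vv_0\in\HH,\qquad\vp_0\in\cK,\quad|\overline{\vp_0}|<1,\qquad\sigma_0\ge0,\quad\sigma_0\ln\sigma_0\in L^1.
\end{equation}
We use the solution classes of \cite[Definition 2.1]{GHW}. The time interval is $[0,\infty)$.

\begin{definition}
(1) A \emph{finite energy solution} is a quadruple $(\vv,\vp,\mu,\sigma)$ with $|\vp|<1$ and $\sigma\ge0$ a.e., with
\begin{gather*}
\vv\in L^\infty\HH\cap L^2\VV,\qquad\vp\in BC_wH^1\cap L^2_\ul H^2_N\cap H^1_\ul(H^1)',\\
\Psi'(\vp)\in L^2_\ul L^2,\qquad\mu\in L^2_\ul H^1,\qquad\nabla\mu\in L^2L^2,\\
\sigma\in BC_wL^1\cap L^2_\ul L^2\cap L^{4/3}_\ul W^{1,4/3}\cap W^{1,4/3}_\ul(H^2_N)',\qquad\sqrt\sigma\in L^2_\ul H^1,
\end{gather*}
and with the following properties. We have $\vp(0)=\vp_0$ and $\sigma(0)=\sigma_0$, and the formula for $\mu$ in \eqref{sys} holds a.e. For a.e.\ $t$,
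\begin{align}
\langle\partial_t\vp,\xi\rangle&=(\vp\vv-m(\vp)\nabla\mu,\nabla\xi)&&\forall\xi\in H^1,\label{wphi}\\
\langle\partial_t\sigma,\omega\rangle&=(\sigma,\Delta\omega)+(\sigma\bb,\nabla\omega)&&\forall\omega\in H^2_N,\label{wsig}\\
\cE(t)+\int_0^t\cD&\le\cE(0).\label{EI}
\end{align}
Finally, with
\[
\mathcal M(\bz)=(\vv\otimes\FF-2\nu(\vp)D\vv,\nabla\bz)+((\mu-\beta'(\vp)\sigma)\nabla\vp,\bz),
\]
we have
\begin{equation}\label{wv}
(\rho(\vp_0)\vv_0,\bz(0))+\int_0^\infty\big[(\rho(\vp)\vv,\partial_t\bz)+\mathcal M(\bz)\big]=0\qquad\forall\bz\in C^1_0([0,\infty);\mathcal V).
\end{equation}

(2) It is a \emph{weak solution} if moreover, for all $1\le s<2\le q<\infty$,
\begin{equation}\label{weak}
\begin{gathered}
\vv\in BC_w\HH,\qquad\partial_t\PP(\rho(\vp)\vv)\in L^s_\ul D(\bm S)',\qquad\vp\in L^4_\ul H^2\cap L^2_\ul W^{2,q},\\
\Psi'(\vp)\in L^2_\ul L^q,\qquad\sigma\in BC\,L^2\cap L^2_\ul H^1\cap H^1_\ul(H^1)',
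\end{gathered}
\end{equation}
if $\vv(0)=\vv_0$, and if for a.e.\ $t$, all $\bz\in D(\bm S)$ and all $\xi\in H^1$,
\[
\langle\partial_t\PP(\rho(\vp)\vv),\bz\rangle=\mathcal M(\bz),\qquad\langle\partial_t\sigma,\xi\rangle=(\sigma\bb-\nabla\sigma,\nabla\xi).
\]
\end{definition}

The main theorem contains Theorem 2.1 and Corollary 2.1 of \cite{GHW}.

\begin{theorem}[Existence of global finite energy/weak solutions]\label{T1}
Assume (H1), (H2) and \eqref{data}.

(1) Problem \eqref{sys}--\eqref{bic} has a finite energy solution.

(2) If $\sigma_0\in L^2$, every finite energy solution is a weak solution. In particular, a weak solution exists.

(3) In any case, every finite energy solution has the properties \eqref{weak} on $[\tau,\infty)$ for each $\tau>0$.
\end{theorem}

The remaining results need the growth condition
\begin{itemize}
\item[(H3)] $\Psi_0''\le C\exp(C|\Psi_0'|^\kappa)$ for some $\kappa\in[1,2)$,
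\end{itemize}
which is (H5) of \cite{GHW}. A weak solution is called \emph{strong} if, for all $2\le q<\infty$,
\begin{equation}\label{strong}
\begin{gathered}
\vv\in L^\infty\VV\cap L^2_\ul H^2\cap H^1_\ul\HH,\qquad\sigma\in L^\infty H^1\cap L^2_\ul H^2\cap H^1_\ul L^2,\\
\vp\in L^\infty W^{2,q}\cap H^1_\ul H^1,\qquad\mu\in L^\infty H^1\cap L^2_\ul H^2,\qquad\Psi'(\vp)\in L^\infty L^q.
\end{gathered}
\end{equation}
It then satisfies \eqref{sys}--\eqref{bic} a.e., for a suitable pressure.

\begin{theorem}[Existence and uniqueness of a global strong solution]\label{T2}
Assume (H1)--(H3) and \eqref{data}. Let $\vv_0\in\VV$, $\sigma_0\in H^1$, $\vp_0\in H^2_N$ and $-\Delta\vp_0+\Psi'(\vp_0)\in H^1$. Then there is exactly one strong solution, and $\|\vp(t)\|_\infty\le1-\delta$ for all $t\ge0$. Here $\delta>0$ depends on the data only through these norms and $\overline{\vp_0}$. If $\sigma_0\in L^\infty$, then $\sup_{t\ge0}\|\sigma(t)\|_\infty<\infty$. If $m'$ is Lipschitz, then $\mu\in L^2_\ul H^3$.
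\end{theorem}

\begin{theorem}[Instantaneous regularity]\label{T3}
Assume (H1)--(H3) and \eqref{data}, and let $\tau>0$. Every finite energy solution satisfies \eqref{strong} and $\|\vp(t)\|_\infty\le1-\delta$ on $[\tau,\infty)$. Here $\delta>0$ depends on $\tau$, and on the data only through $\overline{\vp_0}$ and an upper bound for $\cE(0)$. If $m'$ is Lipschitz, then $\mu\in L^2_\ul([\tau,\infty);H^3)$.
\end{theorem}

\begin{remark}
In \cite[Theorems 2.2 and 2.3]{GHW} the $H^3$ regularity of $\mu$ is asserted for all $m\in C^1$. This is false in general, as Remark \ref{counter} shows. Apart from this correction, Theorems \ref{T2} and \ref{T3} contain those two theorems, and they do not need the assumption $\beta\in C^3$ made there.
\end{remark}

Unless stated otherwise, $C$ depends only on $\Omega$, the coefficients, $\overline{\vp_0}$ and an upper bound for $\cE(0)$. Since $\beta$ is bounded, for $|\vp|\le1$ we have
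\begin{equation}\label{coer}
\|\vv\|^2+\|\vp\|_{H^1}^2+\|\sigma\|_1+\|\sigma\ln\sigma\|_1\le C\,\cE(\vv,\vp,\sigma)+C.
\end{equation}

\section{A Decoupled Time-Discrete Scheme}\label{s3}

\subsection{The scheme}
Choose finite-dimensional spaces $\VV_1\subset\VV_2\subset\dots\subset\mathcal V$ whose union is dense in $\mathcal V$ for the $C^1$ norm. Choose $\Lambda_k\ge k$ with $\|\bz\|_\infty\le\Lambda_k\|\bz\|$ on $\VV_k$, and take the time step $h=\Lambda_k^{-3}$. Then
\begin{equation}\label{cfl}
hk^2\le h\Lambda_k^2\le1/k.
\end{equation}
Let $\vv^0$ be the $L^2$ projection of $\vv_0$ onto $\VV_k$, and let $\vp^0=\vp_0$ and $\sigma^0=\min\{\sigma_0,k\}$. The energy $\cE^0$ of these data tends to $\cE(0)$ as $k\to\infty$. Put $K=\max\{|\theta_0|,\|\beta''\|_\infty\}$.

Given the values $(\vv_-,\vp_-,\sigma_-)$ at step $n-1$, we find those at step $n$ by solving three problems in succession.

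(a) Find $(\vp,\mu)\in H^2_N\times H^1$ such that
\begin{equation}\label{a}
\begin{gathered}
(\vp-\vp_-,\xi)=h(\vp_-\vv_--m(\vp_-)\nabla\mu,\nabla\xi)\qquad\forall\xi\in H^1,\\
\mu=-\Delta\vp+\Psi_0'(\vp)+G,\qquad G=\beta'(\vp_-)\sigma_--\theta_0\vp_-+K(1+\sigma_-)(\vp-\vp_-).
\end{gathered}
\end{equation}

(b) With $a=e^{-\beta(\vp)}$, find $u\in H^1$ such that $\sigma=au$ and $\jj=a\nabla u$ satisfy
\begin{equation}\label{b}
(\sigma-\sigma_-,\xi)=h(\sigma\vv_--\jj,\nabla\xi)\qquad\forall\xi\in H^1.
\end{equation}

(c) With $\FF=\rho(\vp_-)\vv_--\rho'm(\vp_-)\nabla\mu$ and $\ff=\vp_-\nabla\mu+\jj$, find $\vv\in\VV_k$ such that
\begin{equation}\label{c}
(\rho(\vp)\vv-\rho(\vp_-)\vv_-,\bz)=h(\vv\otimes\FF-2\nu(\vp)D\vv,\nabla\bz)-h(\ff,\bz)\qquad\forall\bz\in\VV_k.
\end{equation}

We write $\cE^n$ and $\cD^n$ for the energy and dissipation at step $n$, with $m(\vp_-)$ in place of $m(\vp)$ in $\cD^n$.

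\subsection{Solvability and energy inequality}
\begin{proposition}\label{P1}
For all large $k$, the scheme is solvable for every $n\ge1$. It preserves the means of $\vp$ and $\sigma$. We have $|\vp^n|<1$, $u^n\ge0$, $\sqrt{u^n}\in H^1$, and
\begin{equation}\label{DEI}
\cE^n+\frac{\rho_*}4\|\vv^n-\vv^{n-1}\|^2+\Big(1-\frac Ck\Big)h\cD^n\le\cE^{n-1}.
\end{equation}
\end{proposition}
\begin{proof}
We argue by induction. Suppose that $\vp_-\in\cK$ has mean $\overline{\vp_0}$, that $0\le\sigma_-\in L^2$, and that $\cE^{n-1}\le\cE^0$. By \eqref{coer} and \eqref{cfl}, $h\|\vv_-\|_\infty^2\le1$ for $k$ large, independently of $n$. The choice $\xi=1$ will give conservation of the means. Put $E(\vp,\sigma)=\cE(\bm0,\vp,\sigma)$.

\smallskip\noindent\textbf{Step 1. The phase field.}
Lemma \ref{L2}, with $\psi=\vp_--h\vv_-\cdot\nabla\vp_-$, $M=hm(\vp_-)$ and $c=K(1+\sigma_-)$, solves \eqref{a}. The function $r\mapsto\beta(r)\sigma_--\frac{\theta_0}2r^2$ has second derivative at most $K(1+\sigma_-)$. By Taylor's formula and the convexity of $\cI_0$, we get $E(\vp,\sigma_-)-E(\vp_-,\sigma_-)\le(\mu,\vp-\vp_-)$. Taking $\xi=\mu$,
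\begin{equation}\label{Ea}
E(\vp,\sigma_-)-E(\vp_-,\sigma_-)+h\int m(\vp_-)|\nabla\mu|^2\le h(\vp_-\nabla\mu,\vv_-).
\end{equation}

\smallskip\noindent\textbf{Step 2. The solute.}
Equation \eqref{b} reads $B(u,\xi)=(\sigma_-,\xi)$, where
\[
B(u,\xi)=\int a\,(u\xi+h\nabla u\cdot\nabla\xi-hu\,\vv_-\cdot\nabla\xi).
\]
Since $h\|\vv_-\|_\infty^2\le1$, we have $B(u,u)\ge\frac12\int a(u^2+h|\nabla u|^2)$, and the Lax--Milgram lemma gives $u$. For $\xi=\min\{u,0\}$ we have $B(\xi,\xi)=B(u,\xi)\le0$, so $u\ge0$.

For $\delta>0$, the function $H_\delta(s)=(s+\delta a)(\ln(s/a+\delta)-1)$ is convex in $s\ge0$, and $H_\delta'(\sigma)=\ln(u+\delta)$. Testing with $\xi=\ln(u+\delta)$ gives
\[
\int\big(H_\delta(\sigma)-H_\delta(\sigma_-)\big)+4h\int a\big|\nabla\sqrt{u+\delta}\big|^2\le h\int\frac u{u+\delta}\,\jj\cdot\vv_- .
\]
Let $\delta\to0$. Then $H_\delta(s)\to s(\ln s-1)+\beta(\vp)s$, and $\jj=\bm0$ a.e.\ on $\{u=0\}$. Dominated convergence and weak lower semicontinuity give $\sqrt u\in H^1$ and, by \eqref{slot},
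\begin{equation}\label{Eb}
E(\vp,\sigma)-E(\vp,\sigma_-)+h\|\bg\|^2\le h(\jj,\vv_-).
\end{equation}

\smallskip\noindent\textbf{Step 3. The velocity.}
Write $\rho=\rho(\vp)$ and $\rho_-=\rho(\vp_-)$. As the density is affine and $\dv\vv_-=0$, \eqref{a} gives $(\rho-\rho_-,\xi)=h(\FF,\nabla\xi)$. With $\xi=\frac12|\bz|^2$ this becomes
\[
h(\bz\otimes\FF,\nabla\bz)=\tfrac12(\rho-\rho_-,|\bz|^2)\qquad\forall\bz\in\VV_k.
\]
Hence the finite linear system \eqref{c} has the positive definite quadratic form $\int\big(\frac12(\rho+\rho_-)|\bz|^2+2h\nu(\vp)|D\bz|^2\big)$, and it is solvable. Taking $\bz=\vv$,
\begin{equation}\label{Ec}
\tfrac12\int\big(\rho|\vv|^2-\rho_-|\vv_-|^2+\rho_-|\vv-\vv_-|^2\big)+2h\int\nu(\vp)|D\vv|^2=-h(\ff,\vv).
\end{equation}

\smallskip\noindent\textbf{Step 4. The splitting error.}
The sum of \eqref{Ea}--\eqref{Ec} gives
\[
\cE^n-\cE^{n-1}+\frac{\rho_*}2\|\vv-\vv_-\|^2+h\cD^n\le h(\ff,\vv_--\vv).
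\]
Since $|\vp_-|\le1$, $\jj=\sqrt\sigma\,\bg$ and $\|\sigma\|_1\le\|\sigma_0\|_1$, the Cauchy--Schwarz inequality gives $\|\ff\|_1^2\le C\cD^n$. Therefore
\[
h(\ff,\vv_--\vv)\le h\Lambda_k\|\ff\|_1\|\vv-\vv_-\|\le\frac{\rho_*}4\|\vv-\vv_-\|^2+C(h\Lambda_k^2)\,h\cD^n.
\]
By \eqref{cfl} this proves \eqref{DEI}. For large $k$ it also gives $\cE^n\le\cE^0$, which closes the induction.
\end{proof}

\section{Existence of Global Finite Energy/Weak Solutions}\label{s4}

For each discrete quantity $z^n$, let $z_k(t)=z^n$ and $z_k^-(t)=z^{n-1}$ on $((n-1)h,nh]$. Put $Q_T=\Omega\times(0,T)$.

\subsection{Uniform estimates}\label{s41}
By \eqref{DEI} and \eqref{coer},
\begin{equation}\label{u1}
\sup_t\big(\|\vv_k\|+\|\vp_k\|_{H^1}+\|\sigma_k\ln\sigma_k\|_1\big)+\int_0^\infty\cD_k+\frac1h\int_0^\infty\|\vv_k-\vv_k^-\|^2\le C.
\end{equation}
By \eqref{slot}, \eqref{GN} and the conservation of $\|\sigma\|_1$,
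\begin{equation}\label{key}
\|\sigma_k\|^2\le C\|\sqrt{u_k}\|_4^4\le C\|\sqrt{u_k}\|^2\|\sqrt{u_k}\|_{H^1}^2\le C(1+\|\bg_k\|^2).
\end{equation}
The first time step is harmless, because $h\|\sigma^0\|^2+h\|\vv^0\|_4^4\le C$ by \eqref{cfl}. Since $|G_k|\le C(1+\sigma_k^-)$, Lemma \ref{L1} and then \eqref{GN} give the uniform bounds
\begin{equation}\label{u2}
\begin{gathered}
\sigma_k,\ \sigma_k^-,\ \Psi_0'(\vp_k)\ \text{ in }L^2_\ul L^2,\qquad\mu_k\ \text{ in }L^2_\ul H^1,\qquad\vp_k\ \text{ in }L^2_\ul H^2,\\
\vv_k,\ \vv_k^-,\ \nabla\vp_k,\ \sqrt{\sigma_k}\ \text{ in }L^4_\ul L^4.
\end{gathered}
\end{equation}
From $2\nabla\sqrt{\sigma_k}=\bg_k-\sqrt{\sigma_k}\,\nabla\beta(\vp_k)$ and H\"older's inequality we then obtain bounds for
\begin{equation}\label{u3}
\sqrt{\sigma_k}\ \text{ in }L^2_\ul H^1,\qquad\nabla\sigma_k,\ \jj_k,\ \ff_k,\ \sigma_k\vv_k^-,\ \vv_k\otimes\FF_k\ \text{ in }L^{4/3}_\ul L^{4/3}.
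\end{equation}

\subsection{Passage to the limit}\label{s42}
Let $t_k=h\lceil t/h\rceil$, $\xi\in C^1(\overline\Omega)$, and $\bz\in\VV_l$ with $l\le k$. Summing the scheme gives
\begin{equation}\label{int}
\begin{aligned}
(\vp_k(t)-\vp_0,\xi)&=\int_0^{t_k}(\vp_k^-\vv_k^--m(\vp_k^-)\nabla\mu_k,\nabla\xi),\\
(\sigma_k(t)-\sigma^0,\xi)&=\int_0^{t_k}(\sigma_k\vv_k^--\jj_k,\nabla\xi),\\
(\rho(\vp_k(t))\vv_k(t)-\rho(\vp_0)\vv^0,\bz)&=\int_0^{t_k}\big[(\vv_k\otimes\FF_k-2\nu(\vp_k)D\vv_k,\nabla\bz)-(\ff_k,\bz)\big].
\end{aligned}
\end{equation}
The same identities hold for the delayed functions, with $t_k-h$ in place of $t_k$. We pass to a diagonal subsequence along which, for every $T$, all the sequences bounded in Section \ref{s41} converge weakly on $Q_T$. This includes the fluxes in \eqref{int}.

\smallskip\noindent\textbf{Step 1. Convergence at every time.}
The fluxes converge weakly in $L^{4/3}(Q_T)$. So the right-hand sides of \eqref{int} converge for every $t$, and their limits are continuous in $t$. By \eqref{u1} and the Dunford--Pettis theorem, $\vp_k(t)$, $\sigma_k(t)$ and $\PP(\rho(\vp_k)\vv_k)(t)$ stay in fixed weakly compact subsets of $H^1$, $L^1$ and $\HH$. Hence, for every $t>0$,
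\[
\vp_k(t),\vp_k^-(t)\rightharpoonup\vp(t)\text{ in }H^1,\quad\sigma_k(t),\sigma_k^-(t)\rightharpoonup\sigma(t)\text{ in }L^1,\quad\PP(\rho(\vp_k)\vv_k)(t)\rightharpoonup\bm p(t)\text{ in }\HH.
\]
The limits are bounded and weakly continuous on $[0,\infty)$, with initial values $\vp_0$, $\sigma_0$ and $\PP(\rho(\vp_0)\vv_0)$. By dominated convergence they agree with the weak limits on $Q_T$.

\smallskip\noindent\textbf{Step 2. Strong convergence.}
The embeddings $H^1\subset L^2$, $L^1\subset(H^2)'$ and $\HH\subset\VV'$ are compact. By Step 1 and dominated convergence in time,
\[
\vp_k,\vp_k^-\to\vp\text{ in }L^2(Q_T),\qquad\sigma_k\to\sigma\text{ in }L^1(0,T;(H^2)'),\qquad\PP(\rho(\vp_k)\vv_k)\to\bm p\text{ in }L^2(0,T;\VV').
\]
Ehrling's inequality $\|z\|_1\le\epsilon\|z\|_{W^{1,1}}+C_\epsilon\|z\|_{(H^2)'}$ and \eqref{u3} give $\sigma_k\to\sigma$ in $L^1(Q_T)$. Consequently $\sqrt{\sigma_k}\to\sqrt\sigma$ in $L^2(Q_T)$.

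Let $\vv$ be the weak limit of $\vv_k$ in $L^2\VV$. Then $\bm p=\PP(\rho(\vp)\vv)$, and
\[
\int_{Q_T}\rho(\vp_k)|\vv_k-\vv|^2=\int_0^T\big(\PP(\rho(\vp_k)\vv_k)-\bm p,\vv_k-\vv\big)+\int_0^T\big((\rho(\vp)-\rho(\vp_k))\vv,\vv_k-\vv\big)\to0.
\]
With \eqref{u1}, we get $\vv_k,\vv_k^-\to\vv$ in $L^2(Q_T)$. We may assume that these strong convergences also hold a.e.

\smallskip\noindent\textbf{Step 3. The equations.}
Fatou's lemma and the bound on $\Psi_0'(\vp_k)$ show that $|\vp|<1$ a.e. Thus $\Psi_0'(\vp_k)\to\Psi_0'(\vp)$ a.e., and hence weakly in $L^2(Q_T)$. Every other nonlinear term is a product of a strongly and a weakly convergent sequence in $L^2(Q_T)$, up to bounded factors that converge a.e. In particular, weakly in $L^1(Q_T)$,
\begin{gather*}
G_k\rightharpoonup\beta'(\vp)\sigma-\theta_0\vp,\qquad\bg_k\rightharpoonup2\nabla\sqrt\sigma+\sqrt\sigma\,\nabla\beta(\vp)=\bg,\\
\jj_k=\sqrt{\sigma_k}\,\bg_k\rightharpoonup\nabla\sigma+\sigma\nabla\beta(\vp),\qquad\sigma_k\vv_k^-\rightharpoonup\sigma\vv,\qquad\vv_k\otimes\FF_k\rightharpoonup\vv\otimes\FF.
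\end{gather*}
The limit force is the required one, since for $\bz\in\mathcal V$
\[
-(\vp\nabla\mu+\nabla\sigma+\sigma\nabla\beta(\vp),\bz)=((\mu-\beta'(\vp)\sigma)\nabla\vp,\bz).
\]
Passing to the limit in \eqref{a} and \eqref{int}, and using density, we obtain the formula for $\mu$ and the time-integrated forms of the three evolution equations. The flux of $\vp$ lies in $L^2_\ul L^2$. The other fluxes and the force lie in $L^{4/3}_\ul L^{4/3}$, and $H^2\subset W^{1,4}$. This gives the stated regularity of $\partial_t\vp$ and $\partial_t\sigma$, the equations \eqref{wphi} and \eqref{wsig}, and, by the product rule in time, \eqref{wv}. The remaining regularity is inherited from \eqref{u1}--\eqref{u3}.

\smallskip\noindent\textbf{Step 4. The energy inequality.}
By \eqref{DEI}, $\cE_k(t)+(1-C/k)\int_0^t\cD_k\le\cE^0$. For a.e.\ $t$ we have $\cE(t)\le\liminf\cE_k(t)$: use weak lower semicontinuity for $\|\nabla\vp_k(t)\|^2$ and Fatou's lemma for the other terms. Moreover, $\int_0^t\cD_k$ is the squared $L^2(Q_t)$ norm of
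\[
\Big(\sqrt{2\nu(\vp_k)}\,D\vv_k,\ \sqrt{m(\vp_k^-)}\,\nabla\mu_k,\ \bg_k\Big),
\]
which converges weakly to the corresponding triple for the limit. This proves \eqref{EI} and Theorem \ref{T1}(1).

\subsection{Completion of the proof of Theorem \ref{T1}}\label{s43}
\begin{lemma}\label{L3}
Let $I=(s,s+2)$ and $\bb\in L^4L^4$. Let $\sigma\in L^2L^2\cap C_w(\overline I;L^1)$ solve \eqref{wsig} on $I$, with $\sigma(s)\in L^2$. Then $\sigma\in C(\overline I;L^2)\cap L^2H^1\cap H^1(H^1)'$, with bounds depending only on $\Omega$, $\|\sigma(s)\|$ and $\|\bb\|_{L^4L^4}$.
\end{lemma}
\begin{proof}
By \eqref{GN},
\[
\|\xi\bb\|^2\le C\|\bb\|_4^2\|\xi\|\|\xi\|_{H^1}\le\tfrac12\|\xi\|_{H^1}^2+C\|\bb\|_4^4\|\xi\|^2.
\]
So the Galerkin method with Neumann eigenfunctions, tested with the unknown, and Gronwall's lemma yield a solution $\widetilde\sigma$ with initial value $\sigma(s)$ and the stated bounds.

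The difference $\Sigma=\sigma-\widetilde\sigma$ has zero mean and vanishes at time $s$. Let $\Pi_l$ be the projection onto the first $l$ eigenfunctions, and let $y_l=\|\Pi_l\Sigma\|_{-1}^2$. Testing the equation of $\Sigma$ with $\cN\Pi_l\Sigma$ and using \eqref{GN},
\[
y_l'+2\|\Pi_l\Sigma\|^2=2(\Sigma\bb,\nabla\cN\Pi_l\Sigma)\le C\|\bb\|_4\|\Sigma\|^{3/2}y_l^{1/4}\le\|\Sigma\|^2+C\|\bb\|_4^4\,y_l.
\]
With $A(t)=C\int_s^t\|\bb\|_4^4$, integration gives $\int_Ie^{-A}\big(2\|\Pi_l\Sigma\|^2-\|\Sigma\|^2\big)\le0$. Letting $l\to\infty$, we get $\Sigma=0$.
\end{proof}

Now take any finite energy solution, and from here on put $G=\beta'(\vp)\sigma-\theta_0\vp$. By \eqref{EI}, the computation in Section \ref{s41} applies to this solution too. It bounds $\sigma$ in $L^2_\ul L^2$, $\mu$ in $L^2_\ul H^1$, and $\nabla\vp,\bb$ in $L^4_\ul L^4$ by a constant $C$.

In particular, every interval of length $\tau\le1$ contains a time $s$ with $\|\sigma(s)\|^2\le C/\tau$. Apply Lemma \ref{L3} from such times, and also from $s=0$ if $\sigma_0\in L^2$. This gives the assertions on $\sigma$ in \eqref{weak}, on $[\tau,\infty)$ and on $[0,\infty)$ respectively, and the equation for $\sigma$ with test functions in $H^1$. On the same interval $G\in L^\infty L^2\cap L^2_\ul L^q$, so Lemma \ref{L1} gives the assertions on $\vp$ and $\Psi'(\vp)$.

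It remains to consider $\vv$. For $2<q<\infty$ and $\frac1r+\frac1q=\frac12$, we have $\|\vv\|_r\le C_q\|\vv\|^{1-2/q}\|\nabla\vv\|^{2/q}$. Hence
\[
|\mathcal M(\bz)|\le C_q\big(\|\nabla\vv\|^{2/q}\|\FF\|+\|\nabla\vv\|+\|\mu\|+\|\sigma\|\big)\|\bz\|_{W^{1,q}},
\]
and the factor in parentheses lies in $L^{2q/(q+2)}_\ul$. The space $\mathcal V$ is dense in $\{\bz\in W^{1,q}_0:\dv\bz=0\}$ \cite[Section III.4]{Gal}, and the latter space contains $D(\bm S)$. As $q$ is arbitrary, \eqref{wv} gives the assertions on $\partial_t\PP(\rho(\vp)\vv)$.

Equation \eqref{wv} also shows that $\PP(\rho(\vp)\vv)$ has a weakly continuous representative with initial value $\PP(\rho(\vp_0)\vv_0)$. The operators $\zz\mapsto\PP(\rho(\vp(t))\zz)$ on $\HH$ are symmetric, uniformly positive and strongly continuous in $t$. Their inverses are therefore symmetric, uniformly bounded and strongly continuous. Thus $\vv\in BC_w\HH$ and $\vv(0)=\vv_0$. Theorem \ref{T1} is proved.\qed

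\section{Regularity Results for the Decoupled Equations}\label{s5}

Fix a finite energy solution. Call a time $s$ \emph{$R$-regular} if $\vp(s)\in H^2_N$, $\vv(s)\in\VV$ and
\begin{equation}\label{reg}
\|\sigma(s)\|_{H^1}+\|-\Delta\vp(s)+\Psi_0'(\vp(s))\|_{H^1}+\|\nabla\vv(s)\|\le R.
\end{equation}
In this section we translate such a time to $0$ and work on $I=(0,2)$. Each proposition includes a bound for the corresponding norms, by a constant that may now also depend on $R$.

\subsection{The diffusion equation}
\begin{proposition}\label{P2}
$\sigma\in C(\overline I;H^1)\cap L^2H^2_N\cap H^1L^2$.
\end{proposition}
\begin{proof}
Lemmas \ref{L3} and \ref{L1} bound $\vp$ in $L^2W^{2,4}$. By \eqref{GN}, $\dv\bb=-\Delta\beta(\vp)$ is then bounded in $L^2L^4$. Moreover $\bb\cdot\bm n=0$. So each Galerkin approximation $z$ from Lemma \ref{L3}, tested with $-\Delta z$, satisfies
\[
\ddt\|\nabla z\|^2+\|\Delta z\|^2\le\|\dv(z\bb)\|^2\le\tfrac12\|\Delta z\|^2+C\big(1+\|\bb\|_4^4+\|\dv\bb\|_4^2\big)\|z\|_{H^1}^2.
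\]
Apply Gronwall's lemma and pass to the limit, which is $\sigma$. The equation then bounds $\partial_t\sigma$.
\end{proof}

\subsection{The Cahn--Hilliard equation}\label{s52}
\begin{proposition}\label{P3}
$\vp\in L^\infty W^{2,q}\cap H^1H^1$, $\Psi_0'(\vp)\in L^\infty L^q$ and $\mu\in L^\infty H^1\cap L^2H^2_N$, for all $2\le q<\infty$.
\end{proposition}
\begin{proof}
We construct a regular solution $(\psi,\eta)$ of the Cahn--Hilliard equation with the given $\vv$ and $\sigma$, and then identify it with $(\vp,\mu)$.

\smallskip\noindent\textbf{Step 1. Discretization.}
Let $h=2/N$, $t_n=nh$, $\vv^n=h^{-1}\int_{t_{n-1}}^{t_n}\vv$ and $\psi^{-1}=\psi^0=\vp(0)$. Put $d^n=(\psi^n-\psi^{n-1})/h$. Lemma \ref{L2} solves, for $1\le n\le N$ and with Neumann conditions,
\begin{equation}\label{dch}
\begin{gathered}
d^n+\vv^n\cdot\nabla\psi^{n-1}=\dv(m(\psi^{n-1})\nabla\eta^n),\\
\eta^n=-\Delta\psi^n+\Psi_0'(\psi^n)+G^n,\qquad G^n=\beta'(\psi^{n-1})\sigma(t_n)-\theta_0\psi^{n-1}.
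\end{gathered}
\end{equation}
The second line also defines $\eta^0$. Let $Y_n=1+\|\nabla\eta^n\|$. Then $Y_0\le C$ and $\|G^n\|_4\le C$, so Lemma \ref{L1} gives
\begin{equation}\label{d1}
\|\psi^n\|_{W^{2,4}}+\|\Psi_0'(\psi^n)\|_4\le CY_n.
\end{equation}
By \eqref{GN}, $\|\nabla G^n\|^2\le C(1+\|\nabla\psi^{n-1}\|_4^2)\le CY_{n-1}$. Testing \eqref{dch} with $\eta^n-G^n$ and using $\|\vv^n\|\le C$,
\[
\cI_0(\psi^n)-\cI_0(\psi^{n-1})+\tfrac{m_*}2h\|\nabla\eta^n\|^2\le ChY_{n-1}.
\]
Summation and Young's inequality give $\max_n\|\nabla\psi^n\|+\sum_nhY_n^2\le C$. Then \eqref{e2}, the bound $\|d^n\|_{-1}\le CY_n$, and \eqref{ellM} yield
\begin{equation}\label{d2}
\begin{gathered}
\|\nabla\psi^n\|_4^4\le CY_n,\qquad\|d^n\|^2\le CY_n\|\nabla d^n\|,\\
\|\nabla\eta^n\|_4^2\le CY_n\big(\|d^n\|+\|\nabla\vv^n\|Y_{n-1}^{1/4}+Y_{n-1}^{1/2}Y_n\big).
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Step 2. The higher-order estimate.}
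Put $y_n=\int m(\psi^{n-1})|\nabla\eta^n|^2$ and $Z_n=\max_{i\le n}Y_i^2$. Since $(\vv^n\cdot\nabla\psi^i,\Psi_0'(\psi^i))=\int\vv^n\cdot\nabla\Psi_0(\psi^i)=0$ for every $i$,
\[
\big(\vv^n\cdot\nabla\psi^{n-1},\Psi_0'(\psi^n)-\Psi_0'(\psi^{n-1})\big)=-h\big(\vv^n\cdot\nabla d^n,\Psi_0'(\psi^n)\big).
\]
Test \eqref{dch} with $(\eta^n-\eta^{n-1})/h$. Using this identity, the monotonicity of $\Psi_0'$, and $|m(\psi^{n-1})-m(\psi^{n-2})|\le Ch|d^{n-1}|$, we find
\[
\frac{y_n-y_{n-1}}{2h}+\|\nabla d^n\|^2\le A_n+CB_{n-1},
\]
where $B_n=\|d^n\|\|\nabla\eta^n\|_4^2$, $B_0=0$, and
\[
A_n=-\big(\nabla(\vv^n\cdot\nabla\psi^{n-1}),\nabla d^n\big)+\big(\vv^n\cdot\nabla d^n,\Psi_0'(\psi^n)\big)-\Big(d^n+\vv^n\cdot\nabla\psi^{n-1},\frac{G^n-G^{n-1}}h\Big).
\]
By \eqref{d1}, the first two terms of $A_n$ are at most $C\|\nabla\vv^n\|Z_n^{1/2}\|\nabla d^n\|$. Let $e_n=\|\sigma(t_n)-\sigma(t_{n-1})\|/h$. Proposition \ref{P2} gives $\sum he_n^2\le C$ and $\|G^n-G^{n-1}\|\le Ch(e_n+\|\nabla d^{n-1}\|)$. So \eqref{d1}, \eqref{d2} and Young's inequality give, for any $\epsilon>0$,
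\begin{align*}
A_n&\le\tfrac14\|\nabla d^n\|^2+\tfrac14\|\nabla d^{n-1}\|^2+Ce_n^2+C(1+\|\nabla\vv^n\|^2)Z_n,\\
B_n&\le CY_n\big(\|d^n\|^2+\|\nabla\vv^n\|^2Y_{n-1}^{1/2}+Y_{n-1}Y_n^2\big)\le\epsilon\|\nabla d^n\|^2+C_\epsilon(\|\nabla\vv^n\|^2+Y_n^2)Z_n.
\end{align*}
Taking $\epsilon$ small and summing,
\[
Z_n+\sum_{i\le n}h\|\nabla d^i\|^2\le C+C\sum_{i\le n}h(1+\|\nabla\vv^i\|^2)Z_i+C\sum_{i<n}hY_i^2Z_i.
\]
The coefficient of $Z_n$ on the right is at most $C\int_{t_{n-1}}^{t_n}(1+\|\nabla\vv\|^2)$, which is below $\frac12$ for small $h$. The discrete Gronwall lemma gives $Z_N+\sum h\|\nabla d^n\|^2\le C$.

Thus the piecewise affine interpolants of $\psi^n$ are bounded in $L^\infty W^{2,4}\cap H^1H^1$, and a subsequence converges uniformly. The piecewise constant interpolants have the same limit $\psi$. As in Step 3 of Section \ref{s42}, we obtain a solution $(\psi,\eta)$ of \eqref{wphi} with
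\[
\psi(0)=\vp(0),\qquad\eta=-\Delta\psi+\Psi'(\psi)+\beta'(\psi)\sigma\in L^\infty H^1,\qquad\psi\in L^\infty W^{2,4}\cap H^1H^1.
\]

\smallskip\noindent\textbf{Step 3. Identification.}
Let $\Phi=\vp-\psi$, $M=m(\psi)$, $\chi=\cG_M\Phi$ and $y=(\Phi,\chi)$, which is comparable to $\|\Phi\|_{-1}^2$. By \eqref{ellM}, $\|\chi\|_{H^2}\le C\|\Phi\|$. Since $\chi$ is continuous in time with values in $H^1$, it is so with values in $W^{1,4}$. By \eqref{GN},
\[
\|\Phi\|_4\le Cy^{1/8}\|\nabla\Phi\|^{3/4},\qquad\|\nabla\chi\|_4\le Cy^{3/8}\|\nabla\Phi\|^{1/4}.
\]
The definition of $\cG_M$ gives the identity
\[
y(t)-y(r)=\big(\Phi(t)-\Phi(r),\chi(t)+\chi(r)\big)-\big((M(t)-M(r))\nabla\chi(t),\nabla\chi(r)\big).
\]
Hence $y$ is absolutely continuous, with $y'=2\langle\partial_t\Phi,\chi\rangle-(\partial_tM,|\nabla\chi|^2)$. The two equations give
\[
\langle\partial_t\Phi,\chi\rangle=-(\mu-\eta,\Phi)+\big(\Phi\vv-(m(\vp)-M)\nabla\mu,\nabla\chi\big),
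\]
and $(\mu-\eta,\Phi)\ge\|\nabla\Phi\|^2-C\|\Phi\|_4^2$. Therefore
\begin{align*}
y'+2\|\nabla\Phi\|^2&\le C\|\Phi\|_4^2+C(1+\|\nabla\mu\|)\|\Phi\|_4\|\nabla\chi\|_4+C\|\partial_t\psi\|\|\nabla\chi\|_4^2\\
&\le\|\nabla\Phi\|^2+C\big(1+\|\nabla\mu\|^2+\|\partial_t\psi\|^2\big)y.
\end{align*}
Since $y(0)=0$, we get $(\vp,\mu)=(\psi,\eta)$. The remaining bounds follow from \eqref{e1} and \eqref{ellM}.
\end{proof}

The next lemma is the known separation argument of \cite{MZ,GGG}.
\begin{lemma}\label{L4}
Assume (H3). If $\vp$ solves \eqref{neu} with $\|\ell\|_{H^1}\le L$, then $|\vp|\le1-\delta$ for some $\delta=\delta(L)>0$.
\end{lemma}
\begin{proof}
By \eqref{neuq} and \eqref{GN}, $\|\nabla\vp\|_\infty\le C$ and $\|\Psi_0'(\vp)\|_q\le C\sqrt q$ for all $q\ge2$. Expanding the exponential, we get $\int\exp(c|\Psi_0'(\vp)|^2)\le C$ for some $c>0$. As $\kappa<2$, (H3) gives $\|\Psi_0''(\vp)\|_4\le C$. The chain rule, applied to truncations of $\vp$, bounds $\Psi_0'(\vp)$ in $W^{1,4}\subset L^\infty$.
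\end{proof}

\subsection{The Stokes system}
\begin{lemma}\label{L5}
Consider the interval $(0,T)$ with $T\le2$. Let $\rho$ and $\nu$ be functions of $(x,t)$ lying between two positive constants, with $\nabla\nu\in L^\infty L^\infty$ and $\partial_t\nu\in L^2L^2$. Let $\FF\in L^4L^4$. For $\zz_0\in\VV$ and $\ff\in L^2L^2$, the problem
\[
\rho\,\partial_t\zz+(\FF\cdot\nabla)\zz-\dv(2\nu D\zz)+\nabla\pi=\ff,\qquad\zz(0)=\zz_0,
\]
has a solution in $\mathcal W=H^1\HH\cap L^2D(\bm S)$. It satisfies
\[
\|\zz\|_{L^\infty\VV}+\|\zz\|_{\mathcal W}\le C(\|\nabla\zz_0\|+\|\ff\|_{L^2L^2}),
\]
where $C$ depends only on $\Omega$ and the bounds for the coefficients.
\end{lemma}
\begin{proof}
We use the classical stationary $H^2$ estimate and maximal $L^2$ regularity for the Stokes operator \cite{Soh}. Suppose first that $\zz\in D(\bm S)$ and $-\dv(2\nu D\zz)+\nabla\pi=\bm h$ with $\overline\pi=0$. Then $\|\nabla\zz\|+\|\pi\|\le C\|\bm h\|$, and
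\[
-\Delta\zz+\nabla(\pi/\nu)=(\bm h+2D\zz\,\nabla\nu)/\nu+\pi\nabla(1/\nu).
\]
Hence $\|\zz\|_{H^2}\le C\|\bm h\|$.

Now let $\zz\in\mathcal W$ be a solution. Test with $\partial_t\zz$ and use the stationary estimate to get
\[
\ddt\int\nu|D\zz|^2+c\big(\|\partial_t\zz\|^2+\|\zz\|_{H^2}^2\big)\le C\|\ff\|^2+C\big(\|\FF\|_4^2+\|\partial_t\nu\|\big)\|\nabla\zz\|_4^2.
\]
By \eqref{GN}, the last term is at most $\frac c2\|\zz\|_{H^2}^2+C(\|\FF\|_4^4+\|\partial_t\nu\|^2)\|\nabla\zz\|^2$. Gronwall's lemma gives the bound. It is uniform along the segment from $(\rho,\nu,\FF)$ to $(1,1,\bm0)$, so the method of continuity gives existence.
\end{proof}

We record a duality formula. Let $\UU\in L^\infty\HH\cap L^2\VV$ and $\bm r\in L^2\VV'$ satisfy $\PP(\rho\UU)(0)=\bm0$ and
\begin{equation}\label{lin}
\ddt(\rho\UU,\bz)=(\UU\otimes\FF-2\nu D\UU,\nabla\bz)+\langle\bm r,\bz\rangle\qquad\forall\bz\in\VV.
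\end{equation}
Lemma \ref{L5}, with time reversed, provides $\bz\in\mathcal W$ with $\bz(T)=\bm0$ and
\[
-\rho\,\partial_t\bz-(\FF\cdot\nabla)\bz-\dv(2\nu D\bz)+\nabla\pi=\UU.
\]
Since $\PP(\rho\UU)\in H^1\VV'\cap L^2\HH$, this $\bz$ is an admissible test function in \eqref{lin}, by density. Thus
\begin{equation}\label{dual}
\int_0^T\|\UU\|^2=\int_0^T\langle\bm r,\bz\rangle,\qquad\|\bz\|_{L^\infty\VV}+\|\nabla\bz\|_{L^4L^4}\le C\|\UU\|_{L^2L^2}.
\end{equation}

\begin{proposition}\label{P4}
$\vv\in L^\infty\VV\cap L^2H^2\cap H^1\HH$.
\end{proposition}
\begin{proof}
By Propositions \ref{P2} and \ref{P3}, Lemma \ref{L5} applies to the coefficients $\rho(\vp)$, $\nu(\vp)$ and $\FF$, with $\zz_0=\vv(0)$ and $\ff=(\mu-\beta'(\vp)\sigma)\nabla\vp$. Since $\partial_t\rho(\vp)+\dv\FF=0$, the difference $\UU=\vv-\zz$ satisfies \eqref{lin} with $\bm r=\bm0$. By \eqref{dual}, $\vv=\zz$.
\end{proof}

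\section{Existence and Uniqueness of a Global Strong Solution}

\subsection{Existence}\label{s61}
Consider any finite energy solution, and let $0<\tau\le1$. On $[\tau,\infty)$, Section \ref{s43} bounds $\sigma$ in $L^2_\ul H^1\cap L^4_\ul L^4$, and hence $\mu-G$ in $L^2_\ul H^1$. So the left-hand side of \eqref{reg} is bounded in $L^2_\ul$ there. Consequently, for some $R=R(\tau)$,
\begin{equation}\label{times}
\text{every subinterval of $[\tau,\infty)$ of length $\tau$ contains an $R$-regular time.}
\end{equation}

Under the hypotheses of Theorem \ref{T2}, the time $0$ is regular as well. Take the solution from Theorem \ref{T1}, and use \eqref{times} with $\tau=\frac12$. Propositions \ref{P2}--\ref{P4} then give \eqref{strong} on $[0,\infty)$. Lemma \ref{L4} with $\ell=\mu-G$, and the continuity of $\vp$, give $|\vp|\le1-\delta$.

The Neumann heat semigroup is a contraction on $L^\infty$ and satisfies $\|e^{t\Delta}f\|_\infty\le Ct^{-1/p}\|f\|_p$ for $0<t\le1$ and $p\ge1$ \cite{Dav}. By \eqref{strong}, $\dv(\sigma\bb)\in L^\infty L^{3/2}$. Duhamel's formula from $s=\max\{t-1,0\}$ gives
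\[
\|\sigma(t)\|_\infty\le\|e^{(t-s)\Delta}\sigma(s)\|_\infty+C\int_s^t(t-r)^{-2/3}\,\mathrm dr\le\|\sigma_0\|_\infty+C.
\]

Finally, consider the identity
\begin{equation}\label{H3}
m(\vp)\Delta\mu+m'(\vp)\nabla\vp\cdot\nabla\mu=\partial_t\vp+\vv\cdot\nabla\vp\in L^2_\ul H^1.
\end{equation}
If $m'$ is Lipschitz, the second term on the left lies in $L^2_\ul H^1$, and therefore $\mu\in L^2_\ul H^3$.

\begin{remark}\label{counter}
The last conclusion fails for general $m\in C^1$. Let $m'$ be nowhere differentiable, let $\beta=0$ and $\theta_0=0$, and let $\vp_0$ be nonconstant. Suppose that $\mu(t)\in H^3$ for a.e.\ $t$. Then $\nabla\vp\cdot\nabla\mu\in W^{1,4}$, and \eqref{H3} gives $m'(\vp)\nabla\vp\cdot\nabla\mu\in H^1$. Near a point where $\nabla\vp\cdot\nabla\mu\ne0$, it follows that $m'(\vp)\in H^1$, while $\vp$ is $C^1$ with nonzero gradient. This would make $m'$ absolutely continuous on an interval. Hence $0=(\nabla\vp,\nabla\mu)\ge\|\Delta\vp\|^2$ for a.e.\ $t$, which contradicts $\vp(0)=\vp_0$.
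\end{remark}

\subsection{Uniqueness}
Let two strong solutions, indexed by $1$ and $2$, have the same initial data. Denote the differences of $\vv,\vp,\mu,\sigma$ by $\UU,\Phi,\Upsilon,\Sigma$, and write $m_i=m(\vp_i)$, and so on. Constants may depend on both solutions. By continuation, it is enough to prove uniqueness on some interval $[0,T]$ with $T\le1$.

\smallskip\noindent\textbf{Step 1. The scalar equations.}
Both phase fields are separated from $\pm1$ by Lemma \ref{L4}. Hence $\|\Upsilon+\Delta\Phi\|\le C(\|\Phi\|_4+\|\Sigma\|)$. Testing the equation of $\Phi$ with $\Phi$ gives
\[
\frac12\ddt\|\Phi\|^2=(\Upsilon,\dv(m_1\nabla\Phi))-((m_1-m_2)\nabla\mu_2,\nabla\Phi)-(\UU\cdot\nabla\vp_2,\Phi).
\]
Since $\|\Phi\|_{W^{1,4}}\le\epsilon\|\Delta\Phi\|+C_\epsilon\|\Phi\|$, this implies
\[
\ddt\|\Phi\|^2+c\|\Phi\|_{H^2}^2\le C\big(\|\Phi\|^2+\|\Sigma\|^2+\|\UU\|\|\Phi\|\big).
\]
Testing the equation of $\Sigma$ with $\cN\Sigma$, as in Lemma \ref{L3}, gives
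\[
\ddt\|\Sigma\|_{-1}^2+\|\Sigma\|^2\le C\|\Sigma\|_{-1}^2+C\|\sigma_2\|_\infty\big(\|\UU\|+\|\Phi\|_{H^1}\big)\|\Sigma\|_{-1}.
\]
Put $\gamma=1+\|\sigma_2\|_\infty^2\in L^1(0,T)$ and
\[
X(t)=\sup_{[0,t]}\big(\|\Phi\|^2+\|\Sigma\|_{-1}^2\big)+\int_0^t\big(\|\Phi\|_{H^2}^2+\|\Sigma\|^2\big),\qquad W(t)=\int_0^t\gamma X,\qquad N(t)^2=\int_0^t\|\UU\|^2.
\]
Adding a large multiple of the second inequality to the first, we obtain
\begin{equation}\label{X}
X\le C\epsilon N^2+C\epsilon^{-1}W\quad\text{for all }\epsilon\in(0,1],\qquad\int_0^t\|\Upsilon\|^2\le CX(t).
\end{equation}

\smallskip\noindent\textbf{Step 2. The velocity.}
The field $\UU$ satisfies \eqref{lin} with coefficients $\rho_1,\nu_1,\FF_1$ and
\[
\bm r=-(\rho_1-\rho_2)\partial_t\vv_2-((\FF_1-\FF_2)\cdot\nabla)\vv_2+\dv(2(\nu_1-\nu_2)D\vv_2)-\Delta\Phi\,\nabla\vp_1-\Delta\vp_2\,\nabla\Phi.
\]
Here $\FF_1-\FF_2=\rho_1\UU-\rho'm_1\nabla\Upsilon+\bm E$, with $|\bm E|\le C|\Phi|(|\vv_2|+|\nabla\mu_2|)$. Apply \eqref{dual} on $(0,t)$.

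The terms of $\langle\bm r,\bz\rangle$ that contain $\Phi$, $\rho_1-\rho_2$, $\nu_1-\nu_2$ or $\bm E$ are at most
\[
C\|\Phi\|_{H^2}\big(1+\|\partial_t\vv_2\|+\|\vv_2\|_{H^2}\big)\|\nabla\bz\|,
\]
so they contribute at most $CX^{1/2}N$. The term containing $\rho_1\UU$ contributes at most $C\|\nabla\vv_2\|_{L^2(0,T;L^4)}N^2\le\frac12N^2$, if $T$ is small.

In the remaining term we integrate by parts. For $p\ge4$,
\[
|(m_1(\nabla\Upsilon\cdot\nabla)\vv_2,\bz)|\le C\|\Upsilon\|\|\nabla\vv_2\|_4\|\nabla\bz\|_4+C\|\Upsilon\|_{2p/(p-2)}\|\Delta\vv_2\|\|\bz\|_p.
\]
Since $\Upsilon\in L^\infty L^4$, interpolation gives $\|\Upsilon\|_{2p/(p-2)}\le C\|\Upsilon\|^{1-4/p}$. By \eqref{GN}, $\|\bz\|_p\le C\sqrt p\,N$. Altogether, with $C$ independent of $p$,
\begin{equation}\label{N}
N\le CX^{1/2}+C\sqrt p\,X^{1/2-2/p}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Conclusion.}
We finish in the manner of Yudovich \cite{Yud}. Shrink $T$ so that $X\le e^{-4}$ and $\int_0^T\gamma\le1$. Then $W\le X$. At a time where $X>0$, choose $p=\ln(1/X)$ in \eqref{N}. This gives $N^2\le CX\ln(1/X)$. With $\epsilon$ a small multiple of $1/\ln(1/X)$, \eqref{X} now gives
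\[
X\le CW\ln(1/X)\le CW\ln(1/W).
\]
Hence $W'\le C\gamma W\ln(1/W)$ and $W(0)=0$. Osgood's lemma yields $W=0$, so $X=N=0$. Theorem \ref{T2} is proved.\qed

\section{Propagation of Regularity}\label{s7}

Let a finite energy solution and $0<\tau\le1$ be given. By \eqref{times}, every unit interval in $[2\tau,\infty)$ lies in some $[s,s+2]$ with $s$ an $R(\tau)$-regular time. Propositions \ref{P2}--\ref{P4} give \eqref{strong} on $[2\tau,\infty)$. Lemma \ref{L4} gives the separation from $\pm1$, and \eqref{H3} gives the $H^3$ bound when $m'$ is Lipschitz. The constants depend on the data only through $\overline{\vp_0}$ and an upper bound for $\cE(0)$. Since $\tau$ is arbitrary, Theorem \ref{T3} follows.\qed

\end{document}
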